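\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PSL}{PSL}

\def\A{{\bf A}}
\def\P{{\bf P}}
\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\kk{{\bf k}}
\def\cO{{\mathcal O}}
\def\gm{{\mathfrak m}}
\def\gA{{\mathfrak A}}
\def\gS{{\mathfrak S}}
\def\eps{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}

\begin{document}

\title{Critical points of polynomials in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group of the critical points of a general polynomial of degree $d\ge3$ in an even number $n$ of variables over an algebraically closed field of characteristic $2$. It is
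\begin{itemize}
\item the symmetric group when $d$ is odd;
\item the alternating group when $d$ is even and $(n,d)\ne(2,4)$;
\item $\PSL_3(\F_2)$ when $(n,d)=(2,4)$.
\end{itemize}
The alternating group also occurs for the singular points of a general, sufficiently ample, inseparable double cover of any smooth projective variety of even dimension. For a nondegenerate form of even degree over $\F_q$, with $q$ even, the Frobenius morphism permutes the $N$ critical points with sign the Jacobi symbol $\bigl(\frac qN\bigr)$.
\end{abstract}

\maketitle

\section{Introduction}

The Galois group of an enumerative problem records the structure carried by its solutions. These groups were first studied by Jordan, and Harris computed many of them in \cite{har}. Geometric arguments often show that the group contains the alternating group without deciding whether it contains an odd permutation; see \cite{vak} for Schubert problems and \cite{hk} for linear spaces on complete intersections. One then expects the symmetric group, because two solutions should be able to come together and be exchanged.

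We consider the critical points of a polynomial $f$ of degree $d$ in $n$ variables. In characteristic $p$, they are the singular points of the inseparable cover $z^p=f$. These covers are the Zariski surfaces when $n=2$, and Koll\'ar used them in all dimensions to construct nonrational hypersurfaces (\cite{kol}). For $n=2$ and $d=p\ge5$, Blass and Deligne showed that the Galois group is the symmetric group and deduced the Picard group of the generic surface (\cite{bla}; see \cite{lan} for class groups in other degrees and characteristics). In characteristic $2$, the critical points of plane curves of even degree were studied by Shimada in connection with supersingular K3 surfaces (\cite{shi}), but the Galois group does not seem to have been determined, even for sextics. We settle this case. Nondegenerate critical points only exist in characteristic $2$ when $n$ is even, which we assume throughout.

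The expected transposition turns out not to exist at finite distance. We prove that the monodromy of {\em any} generically nondegenerate deformation of an isolated critical point consists of even permutations (Theorem \ref{local}). As in the Stickelberger--Swan theorem (\cite{swa}; see also \cite{ber,ccg}), we read the sign on the discriminant modulo $8$ of a lift to characteristic $0$. The discriminant of the residue pairing of such a lift was used by Takeuchi to define the Arf invariant of an isolated singularity (\cite{tak}; see \cite{sai} for a related use of discriminants of hypersurfaces). It differs from the discriminant that we need by a sum over the critical points, and a trace formula shows that this sum has no poles.

On a smooth projective variety, it follows that the sign character on the critical points of a section of a square line bundle does not depend on the section, under a mild spanning hypothesis (Theorem \ref{const}). The Galois group is exactly the alternating group when the line bundle is sufficiently ample (Theorem \ref{ample}).

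When $d$ is even, these results apply to $\P^n$ and give the alternating group, with the exception of plane quartics (Theorem \ref{even}). We compute the sign character on a Klein form and obtain, over a finite field, the parity of the number of closed critical points (Theorem \ref{jacobi}) and of the Picard number of the double planes (Section \ref{planes}). We do not identify this character for a general variety.

When $d$ is odd, two critical points can escape to infinity together. This produces an odd permutation and the Galois group is the symmetric group (Theorem \ref{odd}).

\section{Definitions and tools}

Throughout, $n\ge2$ is an even integer and $\kk$ is an algebraically closed field of characteristic $2$. Varieties are defined over $\kk$ unless another field is specified.

\subsection{Critical schemes}\label{crit}

Let $Y$ be a smooth irreducible variety of dimension $n$, let $M$ be a line bundle on $Y$, and set $L:=M^{\otimes2}$. A section $s$ of $L$ can be written locally as $ft^2$, where $t$ generates $M$. Since the differential of a square is zero, the expressions $df\otimes t^2$ glue to a section $ds$ of $\Omega^1_Y\otimes L$. Its zero scheme $Z(s)$ is the {\em critical scheme} of $s$.

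In local coordinates, the Jacobian matrix of the equations of $Z(s)$ is the Hessian matrix $(\partial_i\partial_jf)$, which is alternating. A critical point is {\em nondegenerate} if the Pfaffian of this matrix does not vanish there, or equivalently if it is an isolated point of $Z(s)$ of length $1$. The section $s$ is {\em nondegenerate} if all its critical points are.

Let $V\subset H^0(Y,L)$ be a finite-dimensional subspace. We introduce the incidence scheme
$$I:=\{(s,x)\in V\times Y\mid ds(x)=0\},$$
its projection $\pi\colon I\to V$, and the closed subset $D\subset I$ where $x$ is degenerate. We say that $V$ is {\em admissible} if the linear map $s\mapsto ds(x)$ is surjective for each $x\in Y$ and $D\ne I$.

In that case, $I$ is a vector bundle over $Y$, hence is smooth and irreducible of dimension $\dim(V)$. Since $D$ is locally defined by one equation, it is empty or of pure dimension $\dim(V)-1$. The map $\pi$ is finite and \'etale over a dense open subset $U\subset V$, and we let $N$ be its degree. When $Y$ is projective, we take for $U$ the set of all nondegenerate sections, and $N=c_n(\Omega^1_Y\otimes L)$.

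\subsection{The Galois group and its local subgroups}\label{gal}

Assume that $V$ is admissible. The {\em Galois group} $G\subset\gS_N$ is the monodromy group of $\pi$ over $U$, and the {\em sign character} is the composite
$$\chi\colon\pi_1(U)\to G\to\{\pm1\}.$$

Let $s\in V$ be a point over a neighborhood of which $\pi$ is finite. Let $R$ be the completed local ring of $V$ at $s$, let $K$ be its field of fractions, and let $G_s\subset G$ be the image of the absolute Galois group of $K$. The scheme $I\times_V\Spec(R)$ is the disjoint union, for $x\in Z(s)$, of the spectra of the rings
\begin{equation}\label{ax}
\widehat\cO_{I,(s,x)}\simeq R[[x_1,\dots,x_n]]/(\partial_1f,\dots,\partial_nf),
\end{equation}
where $f$ is the local expression of the universal section. Since $I$ is smooth, each of these rings is a domain, and is free over $R$ of rank the length of $Z(s)$ at $x$. Therefore, {\em the orbits of $G_s$ correspond to the points of $Z(s)$ and their cardinalities are the lengths of $Z(s)$ at these points.}

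\subsection{The Scheja--Storch trace formula}\label{secss}

Let $S$ be a complete noetherian local ring and let $A=S[[x_1,\dots,x_n]]/(g_1,\dots,g_n)$ be an algebra which is finite and free over $S$. Let $J\in A$ be the class of $\det(\partial_ig_j)$. There exists an $S$-linear form $\eta\colon A\to S$ such that the pairing $(a,b)\mapsto\eta(ab)$ is perfect and
\begin{equation}\label{ss}
\forall a\in A\qquad \Tr_{A/S}(a)=\eta(Ja)
\end{equation}
(\cite[Sections 3 and 4]{ss}). These properties are preserved by extension of scalars.

\subsection{Permutation groups}

A theorem of Jordan says that a primitive subgroup of $\gS_N$ which contains a $3$-cycle contains the alternating group $\gA_N$ (\cite[Theorem 3.3A]{dm}). The following consequence is classical as well; we include a proof.

\begin{lemm}\label{perm}
Let $G\subset\gS_N$ be a doubly transitive group, with $N\ge9$. Assume that a subgroup $H\subset G\cap\gA_N$ is transitive on a set $T$ of $2$, $3$, or $4$ points and fixes the other points. Then $G$ contains $\gA_N$.
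\end{lemm}

\begin{proof}
Assume that $G$ contains no $3$-cycles. The set $T$ then has $4$ points and $H$ is its Klein four-group. Call {\em blocks} the translates of $T$ by $G$; the group $G$ contains the four-group of each block.

If two blocks meet in exactly one point, the commutator of two involutions supported on them is a $3$-cycle. If they meet in exactly three points, their four-groups generate a subgroup of $\gA_5$ of order divisible by $20$, which must be $\gA_5$. Distinct blocks therefore have $0$ or $2$ points in common.

Fix a point and remove it from the $b$ blocks which contain it. We obtain $b$ triples, any two of which meet in exactly one point. By double transitivity, each of the other $N-1$ points lies on the same number $\lambda$ of triples. We get
$$3b=\lambda(N-1)\qquad\hbox{and}\qquad b=1+3(\lambda-1),$$
hence $N=10-6/\lambda$. This forces $\lambda=6$ and $b=16$. But a triple not containing a given point meets the $\lambda$ triples through that point in distinct points, so that $\lambda\le3$, a contradiction.
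\end{proof}

\section{Isolated critical points}

\subsection{A congruence for determinants}

The following identity is well known in the theory of quadratic forms.

\begin{lemm}\label{det}
Let $H=(h_{ij})$ be a symmetric matrix of even size $n$ with entries in a commutative ring $A$, whose diagonal entries are in $2A$. There exist $P,Q\in A$ such that
$$(-1)^{n/2}\det(H)=P^2+4Q.$$
\end{lemm}

\begin{proof}
For each partition $m$ of $\{1,\dots,n\}$ into pairs, set $h_m:=\prod_{\{i,j\}\in m}h_{ij}$, and let $P:=\sum_mh_m$.

We expand $\det(H)$ and group together the permutations which differ by reversing some cycles. A permutation with $a$ fixed points and $c$ cycles of length $\ge3$ belongs to a group whose sum is divisible by $2^{a+c}$. Since $n$ is even, the case $(a,c)=(1,0)$ does not occur. Modulo $4$, we are left with $(-1)^{n/2}\sum_mh_m^2$ and with twice the monomial attached to each covering of $\{1,\dots,n\}$ by disjoint pairs and one unoriented cycle of even length $\ge4$.

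On the other hand, $P^2=\sum_mh_m^2+2\sum_{\{m,m'\}}h_mh_{m'}$. The union of two distinct partitions $m$ and $m'$ consists of pairs and of $c\ge1$ cycles of even length $\ge4$, and each such configuration comes from $2^{c-1}$ unordered pairs $\{m,m'\}$. Modulo $4$, only those with $c=1$ remain, and the lemma follows.
\end{proof}

\subsection{The local monodromy is even}

The next theorem is the basis of all our results.

\begin{theo}\label{local}
Set $R:=\kk[[t_1,\dots,t_r]]$ and let $K$ be its field of fractions. Let $f\in R[[x_1,\dots,x_n]]$, with $n$ even. Assume that the algebra
$$A:=R[[x_1,\dots,x_n]]/(\partial_1f,\dots,\partial_nf)$$
is finite over $R$ and that $A\otimes_RK$ is \'etale over $K$. The absolute Galois group of $K$ then acts on the geometric points of $\Spec(A\otimes_RK)$ by even permutations.
\end{theo}

\begin{proof}
We may assume $A\ne0$. Let $W$ be the ring of Witt vectors of $\kk$ and set $S:=W[[t_1,\dots,t_r]]$. We lift $f$ to $F\in S[[x_1,\dots,x_n]]$ and set
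$$\widetilde A:=S[[x_1,\dots,x_n]]/(\partial_1F,\dots,\partial_nF).$$
The images of the $\partial_iF$ in $\kk[[x_1,\dots,x_n]]$ generate an ideal of finite colength, hence form a regular sequence. The algebra $\widetilde A$ is therefore finite and free over $S$. Let $(e_1,\dots,e_\mu)$ be a basis.

Let $O$ be the completion of the local ring of $S$ at the prime ideal $(2)$. It is a discrete valuation ring with uniformizer $2$ and residue field $K$, and its field of fractions $E$ has characteristic $0$. The algebra $\widetilde A_O:=\widetilde A\otimes_SO$ is \'etale over $O$, because its reduction $A\otimes_RK$ is \'etale over $K$. The absolute Galois group of $E$ therefore acts on the geometric points of $\Spec(\widetilde A\otimes_SE)$ through the action that we are studying. The sign of this action is the character of the extension $E(\sqrt\delta)/E$, where
$$\delta:=\det\bigl(\Tr(e_ie_j)\bigr)\in O^\times.$$
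In particular, this extension is unramified, and we have to show that it is trivial.

We apply Section \ref{secss} to $\widetilde A$, where $J$ is now the Hessian determinant of $F$. The element $u:=\det\bigl(\eta(e_ie_j)\bigr)$ is a unit of $S$, and \eqref{ss} gives
$$\delta=u\Nm(J).$$
The diagonal entries $\partial_i^2F$ of the Hessian matrix are divisible by $2$. By Lemma \ref{det}, we can write $\eps J=P^2+4Q$, with $\eps:=(-1)^{n/2}$ and $P,Q\in\widetilde A$. In $\widetilde A_O$, the element $J$ is invertible, hence so is $P$, and we have
$$\Nm(\eps J)=\Nm(P)^2\Nm\Bigl(1+\frac{4Q}{P^2}\Bigr)\equiv\Nm(P)^2\Bigl(1+4\Tr\Bigl(\frac Q{P^2}\Bigr)\Bigr)\pmod{8O}.$$
Since $J\equiv P^2\pmod 2$, a second application of \eqref{ss} gives
\begin{equation}\label{nopole}
\Tr\Bigl(\frac Q{P^2}\Bigr)=\eta\Bigl(\frac{JQ}{P^2}\Bigr)\equiv\eta(Q)\pmod{2O}.
\end{equation}
The point is that $\eta(Q)$ belongs to $S$, and not only to $O$. By Hensel's lemma, the equation $z^2+z=2a$ has a solution in $O$ for each $a\in O$, so that $1+8a=(1+2z)^2$ is a square. It follows that $\delta$ is the product of a square of $O^\times$ and of
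$$v:=\eps^\mu u\bigl(1+4\eta(Q)\bigr)\in S^\times.$$

An unramified extension of $E$ of degree $\le2$ is generated by a root of an equation $z^2+z=c$, with $c\in O$, that is, by $\sqrt{1+4c}$. We may therefore write $v=b^2(1+4c)$, with $b\in O^\times$ and $c\in O$. The square of the image of $b$ in $K$ is a unit of $R$. Since $R$ is normal, this image is itself a unit of $R$, which we lift to $b'\in S^\times$. We have $b\equiv b'\pmod{2O}$, hence $b^2\equiv b^{\prime2}\pmod{4O}$. Since $4O\cap S=4S$, we obtain
$$v=b^{\prime2}(1+4w),\qquad\hbox{with }w\in S.$$
The local ring $S$ is complete with algebraically closed residue field, so the equation $z^2+z=w$ has a solution in $S$. Thus $v$ is a square, and so is $\delta$.
\end{proof}

\begin{exam}\upshape
For $f=xy(x+y)+t_1xy+t_2x+t_3y$, the critical scheme is defined by
$$y^2+t_1y+t_2=x^2+t_1x+t_3=0.$$
Its four points come together simultaneously along the divisor $t_1=0$, and the Galois group is the Klein four-group.
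\end{exam}

\section{Projective varieties}

\subsection{The sign character}

We keep the notation of Sections \ref{crit} and \ref{gal}.

\begin{theo}\label{const}
Assume that $Y$ is projective and that $V$ is admissible. The Galois group $G$ is then contained in $\gA_N$.

If $Y$, $M$, and $V$ are defined over a perfect field $\kk_0$ with algebraic closure $\kk$, there is a character $\chi_0\colon\Gal(\kk/\kk_0)\to\{\pm1\}$ with the following property: for any extension $K$ of $\kk_0$ and any nondegenerate section $s\in V(K)$, the absolute Galois group of $K$ acts on the geometric points of $Z(s)$ with sign the restriction of $\chi_0$.
\end{theo}

\begin{proof}
Since $Z(s)$ only depends on the line spanned by $s$, we may work over the projective space $\P$ of lines in $V$. The incidence variety $I'\subset\P\times Y$ is irreducible, and its projection to $\P$ is proper and generically finite. The points of $I'$ which are not isolated in their fiber form a closed subset of dimension $\le\dim(\P)-1$, whose image in $\P$ has codimension $\ge2$. Let $B$ be the complement of this image. The projection is finite over $B$. Moreover, $B$ is simply connected, by purity and because $\P$ is simply connected (\cite[X.3.3 and XI.1.1]{sga}).

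Let $B'\to B$ be the normalization of $B$ in the double cover defined by $\chi$ over a dense open subset. Let $R$ be the completed local ring of $B$ at a closed point. The scheme $I'\times_\P\Spec(R)$ is a disjoint union of spectra of rings of the form \eqref{ax}. By Theorem \ref{local}, the double cover splits over the field of fractions of $R$. Since normalization commutes with completion for varieties, $B'\times_B\Spec(R)$ is the disjoint union of two copies of $\Spec(R)$. The cover $B'\to B$ is therefore \'etale, hence trivial. This proves the first assertion.

If $U_0$ is the model of $U$ over $\kk_0$, the sign character of $\pi_1(U_0)$ is now trivial on $\pi_1(U)$, hence factors through the quotient $\Gal(\kk/\kk_0)$. This proves the second assertion.
\end{proof}

\subsection{Existence of all even permutations}

We state our criterion without assuming that $Y$ is projective, because we will also use it in Section \ref{secodd}.

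\begin{prop}\label{big}
Assume that $V$ is admissible and that
\begin{itemize}
\item[(i)] for all distinct $x,y\in Y$, the map $s\mapsto(ds(x),ds(y))$ is surjective.
\end{itemize}
The group $G$ is then doubly transitive. Assume in addition $N\ge9$ and
\begin{itemize}
\item[(ii)] the set of triples $(s,x,y)$, where $x$ and $y$ are distinct degenerate critical points of $s$, has dimension $\le\dim(V)-2$;
\item[(iii)] there is an open subset $B\subset V$ over which $\pi$ is proper and a section in $B$ with an isolated critical point of length $4$.
\end{itemize}
The group $G$ then contains $\gA_N$.
\end{prop}

\begin{proof}
By (i), the complement of the diagonal in $I\times_VI$ is a vector bundle over the complement of the diagonal in $Y\times Y$. It is therefore irreducible, and $G$ is doubly transitive.

By semicontinuity, the pairs $(s,x)\in D$ such that $s\in B$ and $x$ is an isolated point of $Z(s)$ of length $\le4$ form an open subset of $D$. It is nonempty by (iii), hence has dimension $\dim(V)-1$. By (ii), it contains a pair $(s,x)$ such that all the other critical points of $s$ are nondegenerate. The scheme $Z(s)$ is then finite, so $\pi$ is finite over a neighborhood of $s$. By Section \ref{gal}, the group $G_s$ has one orbit with $2$, $3$, or $4$ points and fixes the other points. It is contained in $\gA_N$ by Theorem \ref{local}, and Lemma \ref{perm} applies.
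\end{proof}

\begin{theo}\label{ample}
Let $Y$ be a smooth irreducible projective variety of even dimension $n\ge2$ over $\kk$, let $L=M^{\otimes2}$, and set $V:=H^0(Y,L)$. Assume that the restriction maps
$$V\to L/\gm_x^4L\qquad\hbox{and}\qquad V\to L/\gm_x^3L\oplus L/\gm_y^3L$$
are surjective for all distinct $x,y\in Y$, and that $N=c_n(\Omega^1_Y\otimes L)$ is at least $9$. The Galois group of the critical points of a general section of $L$ is then $\gA_N$.

In particular, this holds when $M$ is a sufficiently high power of an ample line bundle.
\end{theo}

\begin{proof}
We can prescribe the differentials and the Hessian matrices at two distinct points independently. It follows that $V$ is admissible and satisfies (i). For fixed $x$ and $y$, the sections for which both points are degenerate critical points form a subset of codimension $2n+2$, and this gives (ii). Finally, there is a section whose expression at a given point is
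\begin{equation}\label{four}
x_1x_2+\dots+x_{n-3}x_{n-2}+x_{n-1}^3+x_n^3
\end{equation}
up to terms of order $\ge4$ (there are no quadratic terms when $n=2$). The initial forms of its partial derivatives are, up to order, $x_1,\dots,x_{n-2},x_{n-1}^2,x_n^2$. They form a regular sequence, so the critical point is isolated of length $4$, and (iii) holds with $B=V$. We conclude with Proposition \ref{big} and Theorem \ref{const}.
\end{proof}

\section{Polynomials of even degree}

\subsection{The Galois group}

Let $d\ge4$ be even. We take $Y=\P^n$, $M=\cO(d/2)$, and for $V$ the space of forms of degree $d$ in $x_0,\dots,x_n$. The Euler relation reads $\sum x_i\partial_is=0$, and $Z(s)$ is defined by $\partial_0s=\dots=\partial_ns=0$. The Euler exact sequence gives
\begin{equation}\label{N}
N=c_n\bigl(\Omega^1_{\P^n}(d)\bigr)=\frac{(d-1)^{n+1}+1}{d}=\sum_{i=0}^n(1-d)^i.
\end{equation}
This integer is odd. It is equal to $7$ when $(n,d)=(2,4)$, and is at least $21$ otherwise.

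\begin{theo}\label{even}
Assume that $n\ge2$ and $d\ge4$ are even. A general form of degree $d$ on $\P^n$ and a general polynomial of degree $d$ on $\A^n$ both have $N$ critical points, all nondegenerate. In both cases, the Galois group is $\gA_N$ if $(n,d)\ne(2,4)$, and $\PSL_3(\F_2)$ if $(n,d)=(2,4)$.
\end{theo}

\begin{proof}
Given two distinct points, we may assume that they are $x=(1,0,\dots,0)$ and $y=(0,1,0,\dots,0)$. In the chart $x_0=1$, the differential and the Hessian matrix of $s$ at $x$ are given by the coefficients of the monomials
$$x_0^{d-1}x_i\quad(i\ne0)\qquad\hbox{and}\qquad x_0^{d-2}x_ix_j\quad(0<i<j).$$
These monomials have degree $\le1$ in $x_1$, whereas the analogous monomials for $y$ have degree $\ge d-2\ge2$ in $x_1$. The differentials and the Hessian matrices at $x$ and $y$ can therefore be prescribed independently. As in the proof of Theorem \ref{ample}, the space $V$ is admissible and satisfies (i) and (ii), and the homogenization of \eqref{four} in degree $d$ gives (iii).

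The part of $I$ which lies over the hyperplane $x_0=0$ has dimension $\dim(V)-1$. A general form therefore has no critical points on this hyperplane, and the projective and affine problems have the same Galois group $G$. By Theorem \ref{const} and Proposition \ref{big}, this group is a doubly transitive subgroup of $\gA_N$, equal to $\gA_N$ when $(n,d)\ne(2,4)$.

Assume now $(n,d)=(2,4)$. The doubly transitive groups of degree $7$ are the affine group of $\F_7$, which contains a $6$-cycle, and the groups $\PSL_3(\F_2)$, $\gA_7$, and $\gS_7$. We only need to exclude $\gA_7$.

Let $K$ be an algebraic closure of $\kk(V)$, let $f(x,y)$ be the generic quartic polynomial, and let $Z\subset K^2$ be the set of its $7$ critical points. The Pfaffian $h:=\partial_x\partial_yf$ does not vanish on $Z$. The restrictions to $Z$ of the functions $\ell/h$, where $\ell\in K[x,y]$ has degree $\le1$, form a subspace $C\subset K^Z$ of dimension $2$ or $3$. The polynomial
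$$\partial_x\partial_y(\ell f)=\ell h+\partial_x\ell\,\partial_yf+\partial_y\ell\,\partial_xf$$
has degree $\le3$ and is killed by $\partial_x$ and $\partial_y$. It is therefore the square of a polynomial $\ell'$ of degree $\le1$, and we have $\ell/h=(\ell'/h)^2$ on $Z$. Thus $C$ is contained in its image by the map which squares all coordinates, hence is equal to it. The reduced echelon basis of $C$ then has entries in $\F_2$, so that $C\cap\F_2^Z$ has dimension $2$ or $3$ over $\F_2$. This subspace is stable by $G$.

On the other hand, a subspace of $\F_2^7$ which is stable by $\gA_7$ and contains a nonconstant vector contains a vector of weight $2$ (add to that vector its image by a suitable $3$-cycle), hence has dimension $\ge6$. This proves $G\ne\gA_7$.
\end{proof}

\subsection{Critical points over finite fields}

Since $V$ is defined over $\F_2$, the character $\chi_0$ of Theorem \ref{const} can be computed on a single form.

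\begin{lemm}\label{klein}
The critical scheme of the Klein form
$$s=x_0^{d-1}x_1+x_1^{d-1}x_2+\dots+x_n^{d-1}x_0$$
is isomorphic over $\F_2$ to the scheme $\mu_N$ of $N$th roots of unity.
\end{lemm}

\begin{proof}
We take indices modulo $n+1$. We have $\partial_is=x_i^{d-2}x_{i+1}+x_{i-1}^{d-1}$. At a critical point, $x_i=0$ implies $x_{i-1}=0$, hence no coordinate vanishes. In terms of the ratios $u_i:=x_{i+1}/x_i$, the scheme $Z(s)$ is defined by the equations
$$u_0\cdots u_n=1\qquad\hbox{and}\qquad u_i=u_{i-1}^{1-d}.$$
Those with $1\le i\le n$ give $u_i=u_0^{(1-d)^i}$. By \eqref{N}, the first equation becomes $u_0^N=1$, and it implies the remaining equation $u_0^{dN}=1$.
\end{proof}

\begin{theo}\label{jacobi}
Let $n\ge2$ and $d\ge4$ be even, let $q$ be a power of $2$, and let $s$ be a nondegenerate form of degree $d$ on $\P^n_{\F_q}$. The Frobenius morphism permutes the $N$ geometric points of $Z(s)$ with sign the Jacobi symbol $\bigl(\frac qN\bigr)$. In other words, the number of closed points of $Z(s)$ is
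\begin{itemize}
\item even if $N\equiv\pm3\pmod8$ and $q$ is not a square;
\item odd otherwise.
\end{itemize}
\end{theo}

\begin{proof}
Since $N$ is odd, the Klein form is nondegenerate by Lemma \ref{klein}. By Theorem \ref{const}, we may replace $s$ with this form. The Frobenius morphism then acts as multiplication by $q$ on $\Z/N\Z$, whose sign is $\bigl(\frac qN\bigr)$ by the lemma of Zolotarev and Frobenius. Finally, a permutation of $N$ points with $r$ cycles has sign $(-1)^{N-r}=(-1)^{r-1}$.
\end{proof}

Over large fields, there is no other restriction on the degrees of the closed points.

\begin{coro}
Assume moreover $(n,d)\ne(2,4)$. Let $c\subset\gS_N$ be a conjugacy class with sign $\bigl(\frac qN\bigr)$. The proportion of forms of degree $d$ on $\P^n_{\F_q}$ which are nondegenerate with Frobenius permutation in $c$ is
$$\frac{2\,|c|}{N!}+O_{n,d}(q^{-1/2}).$$
\end{coro}

\begin{proof}
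The geometric monodromy group is $\gA_N$ by Theorem \ref{even}, and the Frobenius elements lie in the coset of permutations with sign $\bigl(\frac qN\bigr)$ by Theorem \ref{jacobi}. By the Chebotarev theorem (\cite[Section 9.7]{ks}), their classes are equidistributed in that coset up to an error $O(q^{-1/2})$. The degenerate forms make up a proportion $O(q^{-1})$.
\end{proof}

\subsection{Examples: double planes}\label{planes}

Let $s$ be a nondegenerate form of even degree $d\ge4$ on $\P^2_{\F_q}$, so that $N=d^2-3d+3$. The double plane $z^2=s$ is universally homeomorphic to $\P^2$ and is singular exactly over $Z(s)$. After absorbing the squares of degree $\le2$ into $z^2$, its equation at a singular point is $z^2=xy$ up to terms of order $\ge3$. Blowing up these points gives a smooth surface $X$, whose second $\ell$-adic cohomology group has as a basis the class pulled back from a line and the classes of the $N$ exceptional conics.

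If $d_1,\dots,d_r$ are the degrees of the closed points of $Z(s)$, the zeta function of $X$ is therefore
$$\frac{1}{(1-T)(1-qT)(1-q^2T)\prod_{i=1}^r\bigl(1-(qT)^{d_i}\bigr)}$$
and the Picard number of $X$ over $\F_q$ is $r+1$. By Theorem \ref{jacobi}, this number is even if and only if $\bigl(\frac qN\bigr)=1$.

\begin{exam}[Sextics]\upshape
When $d=6$, the surface $X$ is a supersingular K3 surface and $N=21$. The Galois group of the $21$ nodes of the generic double plane is $\gA_{21}$ over $\F_4$ and $\gS_{21}$ over $\F_2$. The Picard number over $\F_{2^m}$ is congruent to $m$ modulo $2$.

For the sextic $x_0x_1x_2(x_0^3+x_1^3+x_2^3)$ of Dolgachev and Kond\=o (\cite{dk}), the critical scheme is defined by the equations $x_ix_j(x_i^3+x_j^3)=0$ and its points are those of $\P^2(\F_4)$. It has $14$ closed points over $\F_2$ and $21$ over $\F_4$, in agreement with Theorem \ref{jacobi}.
\end{exam}

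\section{Polynomials of odd degree}\label{secodd}

Let $d\ge3$ be odd. We take $Y=\A^n$, $M=\cO_Y$, and for $V$ the space of polynomials of degree $\le d$ in $x_1,\dots,x_n$, which is admissible.

\begin{theo}\label{odd}
Assume that $n\ge2$ is even and that $d\ge3$ is odd. A general polynomial of degree $d$ on $\A^n$ has $N=(d-1)^n$ critical points, and their Galois group is $\gS_N$.
\end{theo}

\begin{proof}
For $f\in V$, let $F(x_0,\dots,x_n)$ be its homogenization in degree $d$ and let $\overline Z(f)\subset\P^n$ be the scheme defined by $\partial_1F=\dots=\partial_nF=0$. Its part in the chart $x_0=1$ is $Z(f)$. At the point at infinity $e:=(0,1,0,\dots,0)$, the values of $\partial_1F,\dots,\partial_nF$ are the coefficients of $x_1^d,x_1^{d-1}x_2,\dots,x_1^{d-1}x_n$. The incidence scheme $\overline I\subset V\times\P^n$ is therefore a vector bundle over $\P^n$, hence is smooth, and its part at infinity $I_\infty$ is irreducible of dimension $\dim(V)-1$. The complement $B$ of the image of $I_\infty$ is the set of polynomials whose form of degree $d$ defines a smooth hypersurface. The map $\pi$ is finite over $B$, of degree $(d-1)^n$ by B\'ezout's theorem.

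We first show that $G$ contains $\gA_N$. Condition (iii) of Proposition \ref{big} holds at the origin for the polynomial
$$x_1x_2+\dots+x_{n-3}x_{n-2}+x_1^3+\dots+x_n^3,$$
to which we add $x_1^d+\dots+x_n^d$ when $d>3$. When $d\ge5$, we can prescribe the $2$-jets at two distinct points independently, and (i) and (ii) follow.

When $d=3$, we may take the two points to be $0$ and $(1,0,\dots,0)$. The differentials at these points can be prescribed using the coefficients of the monomials $x_i$ and $x_1^2x_i$, and this gives (i). These coefficients do not occur in the two Hessian matrices, which form an arbitrary pair of alternating matrices with the same first row. Assume $n\ge4$. This row vanishes in codimension $n-1\ge3$; when it is fixed and nonzero, the two Pfaffians are nonzero polynomials in disjoint sets of variables. This gives (ii).

Proposition \ref{big} now shows $G\supset\gA_N$, except when $(n,d)=(2,3)$. In that case, $N=4$ and the same inclusion follows from double transitivity.

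It remains to find an odd permutation. If $e\in\overline Z(f)$, the differential of $\partial_1F$ at $e$ vanishes, because $d-1$ is even. A point of $\overline Z(f)$ at infinity is therefore never an isolated point of length $1$. For
$$F=x_1^{d-2}(x_0x_2+x_2^2+x_3x_4+\dots+x_{n-1}x_n),$$
the ideal of $\overline Z(f)$ at $e$ is $(x_0,x_2^2,x_3,\dots,x_n)$, which has colength $2$. A general point of $I_\infty$ is thus an isolated point of length exactly $2$ in its fiber. Moreover, two distinct points at infinity impose $2n$ independent conditions, since the monomials $x_1^{d-1}x_i$ and $x_2^{d-1}x_j$ are distinct. The triples consisting of $f$ and two distinct points of $\overline Z(f)$ at infinity therefore form a set of dimension $\dim(V)-2$.

It follows that there is a polynomial $f$ such that $\overline Z(f)$ has a single point at infinity, which is isolated of length $2$. The scheme $\overline Z(f)$ is finite, since a component of positive dimension would meet the hyperplane at infinity. As $\overline I$ is smooth, the description of Section \ref{gal} applies to $\overline I\to V$ at $f$. The local group $G_f$ has an orbit with two elements, which corresponds to the point at infinity, and it acts on each of its other orbits by even permutations (Theorem \ref{local}). An element of $G_f$ which exchanges these two elements is odd, hence $G=\gS_N$.
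\end{proof}

\end{document}
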